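\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Cardinalities of universally optimal codes]{Cardinalities of universally optimal codes in Hamming spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\wt}{\operatorname{wt}}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We ask for which $M$ the Hamming space $\HH(n,q)$ contains a universally optimal code with $M$ words. For prime powers $q\ge n$ every $M$ occurs, and the minimum energy has an explicit formula. For $q\le n^{1/13}$ and $n$ large almost no $M$ occurs. In the binary case we identify the arithmetic obstruction: $M$ or $3M$ must lie within $2$ of a multiple of $2^\tau$, where $\tau$ is proportional to $n$ when $M$ and $2^n-M$ are exponentially large. All nine residue classes allowed by this condition occur.
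\end{abstract}

\maketitle

\section{Introduction}

We take $\Z_q$, $q\ge2$, as the alphabet and write $\HH(n,q)=\Z_q^n$ for the Hamming space, $d(x,y)$ for its distance, and $\langle x,y\rangle=1-2d(x,y)/n$. Given a potential $h$ on $[-1,1)$, the energy of a code $C\subset\HH(n,q)$ and the least energy of $M$ words are
\[
E(n,C;h):=\frac1{|C|}\sum_{x,y\in C,\ x\ne y}h(\langle x,y\rangle),\qquad
\mathcal E(n,M;h):=\min_{|C|=M}E(n,C;h).
\]
A potential is \emph{absolutely monotone} if it and all its derivatives are nonnegative. A code $C$ is \emph{universally optimal} if $E(n,C;h)=\mathcal E(n,|C|;h)$ for every such $h$.

This notion was introduced for spheres by Cohn and Kumar \cite{CK}. In Hamming spaces it goes back to the extremal codes of Ashikhmin and Barg \cite{AB}. Cohn and Zhao \cite{CZ} showed by linear programming that the Hamming, Golay and MDS codes, among others, are universally optimal, and their search in very short lengths found universal optima for most cardinalities. Boyvalenkov, Dragnev, Hardin, Saff and Stoyanova \cite{BDHSS} obtained a lower bound on $\mathcal E(n,M;h)$ for all parameters. It is attained by the codes meeting the Levenshtein bound \cite{Lev}, and they list the search for universally optimal codes among the general problems of the subject. A recent application to wiretap channels is given in \cite{PB}.

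These works prove that particular codes are optimal. We know of no earlier result that excludes universal optimality for a positive proportion of the cardinalities as $n$ grows. The difficulty is that $\mathcal E(n,M;h)$ is unknown in general, so there is no obvious code with which to compare a candidate.

In this paper we settle the existence question for almost all cardinalities when the alphabet is small, and for all cardinalities when it is a large prime power. Put
\[
V_q(n,\tau):=\sum_{i=0}^\tau\binom ni(q-1)^i .
\]
Our main result (Theorem \ref{thm-binary}) concerns $q=2$. Let $n\ge10^6$ and $V_2(n,\tau)^{100}\le\min(M,2^n-M)$. If a universally optimal code with $M$ words exists, then
\begin{equation}\label{nine}
M\equiv0,\ \pm1,\ \pm2,\ \pm\tfrac13\ \text{ or }\ \pm\tfrac23\pmod{2^\tau},
\end{equation}
where $\frac13$ is the inverse of $3$ modulo $2^\tau$. Thus only an exponentially small proportion of the cardinalities can occur. None of the nine classes can be removed. The last four are represented by the codes consisting of every third layer of the cube and by their complements, which we show to be universally optimal in every length.

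For general $q$ the answer depends on the size of $n$ relative to $q$. If $q\ge n$ is a prime power, the whole space can be ordered so that every initial segment is universally optimal (Theorem \ref{thm-all}). If $q\le n^{1/13}$, the proportion of cardinalities that admit a universal optimum tends to $0$ as $n\to\infty$ (Theorem \ref{thm-q}).

Cohn and Zhao require optimality for a larger class of potentials, defined by finite differences. Our existence results hold in their stronger sense. Our nonexistence results are proved for the weaker notion above, which is that of \cite{BDHSS}, and so they hold for both. We do not decide which $M$ inside the classes \eqref{nine} occur, and we have not optimized the constants.

Section 2 expresses energy through the projections of a code. Section 3 gives a lower bound on $\mathcal E(n,M;h)$ that depends on the residues of $M$ modulo powers of $q$, together with codes attaining it. In Section 4 we show that the low-order projections of a large code can be prescribed almost freely. This supplies the competing codes needed in Section 5 for $q=2$ and in Section 6 for general $q$. Examples and open problems are in Section 7.

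\section{Preliminaries}

\subsection{Projections}

Let $g:\HH(n,q)\to\Z$ be an integer function and $m(g):=\sum_xg(x)$ its \emph{mass}. A code is identified with its indicator function, and $\delta_x$ is the indicator of $\{x\}$. For $S\subset\{1,\dots,n\}$ and $y\in\Z_q^S$, let $g_S(y)$ be the sum of $g(x)$ over the words $x$ whose restriction to $S$ is $y$. Set
\[
\widehat g(\xi):=\sum_xg(x)e^{2\pi i\,\xi\cdot x/q},\qquad
\beta_w(g):=\binom nw^{-1}\sum_{\wt(\xi)=w}|\widehat g(\xi)|^2 .
\]
Parseval's identity on $\Z_q^S$ gives
\begin{equation}\label{parseval}
q^{|S|}\sum_yg_S(y)^2-m(g)^2=\sum_{\xi\ne0,\ \operatorname{supp}\xi\subset S}|\widehat g(\xi)|^2 .
\end{equation}
We denote by $A_j(g)$ the average of \eqref{parseval} over all $S$ of size $j$. Then $A_0=0$ and
\begin{equation}\label{Abeta}
A_j(g)=\sum_{w=1}^j\binom jw\beta_w(g).
\end{equation}

\begin{defn}
An integer function $g$ is \emph{balanced at level $j$} if, for each $S$ of size $j$, any two values of $g_S$ differ by at most $1$. It is \emph{balanced} if this holds for $j=1,\dots,n$.
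\end{defn}

Let $c_j(M)$ be the distance from the integer $M$ to the nearest multiple of $q^j$. We write $c_j$ when $M$ is understood. Integers with a given sum have the least sum of squares exactly when they differ by at most $1$. Hence, for $M=m(g)$ and $|S|=j$, the quantity \eqref{parseval} is at least $c_j(q^j-c_j)$. In particular
\begin{equation}\label{integrality}
A_j(g)\ge c_j(q^j-c_j),
\end{equation}
with equality if and only if $g$ is balanced at level $j$. This inequality is familiar in the theory of factorial designs; see, e.g., \cite{GX}.

Since the $\beta_w$ are nonnegative, the sequence $(A_j)$ is nearly log-convex.

\begin{lemma}\label{lem-convex}
For $1\le j\le n-2$ we have $A_{j+1}^2\le A_{j+2}\bigl(A_j+A_{j+1}/(j+1)\bigr)$.
\end{lemma}

\begin{proof}
For $1\le w\le j+1$,
\[
\binom{j+2}w\left(\binom jw+\frac1{j+1}\binom{j+1}w\right)=\frac{j+2}{j+1}\binom{j+1}w^2 .
\]
Apply the Cauchy--Schwarz inequality to \eqref{Abeta}.
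\end{proof}

\subsection{Energy in terms of projections}

Two words that agree in $i$ coordinates have inner product $-1+2i/n$. Newton's formula gives
\[
h(-1+2i/n)=\sum_{j=0}^{n-1}h_j\binom ij,\qquad 0\le i\le n-1,
\]
where $h_j$ is the $j$-th forward difference of the left-hand side at $i=0$. If $h$ is absolutely monotone, then all $h_j\ge0$. The latter condition defines the larger class of potentials used in \cite{CZ}.

For a code $C$ with $M$ words, the number of ordered pairs of distinct words that agree on $S$ is $\sum_yC_S(y)^2-M$. Therefore
\begin{equation}\label{energy}
E(n,C;h)=\sum_{j=0}^{n-1}\binom njh_j\left(\frac{M^2+A_j(C)}{q^jM}-1\right).
\end{equation}
This is the expansion in binomial moments of \cite{AB,CZ}.

Our nonexistence proofs use only the absolutely monotone potentials
\[
p_k(t):=\Bigl(\frac{1+t}2\Bigr)^k,\qquad 1\le k\le n/2 .
\]
The value $p_k(\langle x,y\rangle)$ is the probability that $x$ and $y$ agree in $k$ independently and uniformly chosen coordinates. Let $\pi_{k,j}$ be the probability that exactly $j$ of these coordinates are distinct. For $h=p_k$ we then have $\binom njh_j=\pi_{k,j}$. So, among codes of a given cardinality, minimizing the $p_k$-energy is the same as minimizing
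\begin{equation}\label{Fk}
F_k(C):=\sum_{j=1}^k\pi_{k,j}\,q^{-j}A_j(C).
\end{equation}
The weights $\pi_{k,1},\dots,\pi_{k,k}$ are positive and have sum $1$, and
\begin{equation}\label{pikk}
\pi_{k,k}=\prod_{i<k}(1-i/n)\ge e^{-k^2/n}.
\end{equation}

\section{A lower bound for $\mathcal E(n,M;h)$ and codes attaining it}

Combining \eqref{integrality} and \eqref{energy} gives the following bound.

\begin{theorem}\label{thm-bound}
If $h_j\ge0$ for $1\le j\le n-1$, then
\begin{equation}\label{bound}
\mathcal E(n,M;h)\ge\sum_{j=0}^{n-1}\binom njh_j\left(\frac{M^2+c_j(q^j-c_j)}{q^jM}-1\right).
\end{equation}
Every balanced code attains \eqref{bound} and is therefore universally optimal.
\end{theorem}

The next construction uses the nested Reed--Solomon codes. The same idea underlies Faure's low-discrepancy sequences \cite{Fau}.

\begin{theorem}\label{thm-all}
Let $q$ be a product of prime powers, each at least $n$. Then the words of $\HH(n,q)$ can be ordered so that every initial segment is balanced. Consequently universally optimal codes exist for all $M$, and \eqref{bound} is an equality.
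\end{theorem}

\begin{proof}
Identify the alphabet with a product $\mathcal R=\{r_0,\dots,r_{q-1}\}$ of finite fields, each having at least $n$ elements. Choose $\alpha_1,\dots,\alpha_n\in\mathcal R$ with invertible pairwise differences. To an integer $u=\sum_{l<n}u_lq^l$ with digits $0\le u_l<q$ assign the word
\[
x_u:=\bigl(P_u(\alpha_1),\dots,P_u(\alpha_n)\bigr),\qquad P_u(X):=\sum_{l<n}r_{u_l}X^l .
\]
Consider a block of $q^j$ consecutive integers that starts at a multiple of $q^j$. On this block the coefficients of degree at least $j$ are fixed and the others are arbitrary. By interpolation, the corresponding words project bijectively onto $\mathcal R^S$ for every $S$ of size $j$. The set $\{0,\dots,M-1\}$ consists of full blocks and part of one more block. So $\{x_0,\dots,x_{M-1}\}$ is balanced at level $j$. The case $j=n$ shows that the words $x_u$ are distinct.
\end{proof}

Some balanced codes exist for all $q$ and $n$.

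\begin{theorem}\label{thm-mod}
Regard the symbols as the integers $0,\dots,q-1$, and let $n\ge2$.

{\rm (a)} For $\mu\in\{q-1,q,q+1\}$ and any nonempty $B\subset\Z_\mu$, the code
\[
\{x:\ (x_1+\dots+x_n)\bmod\mu\in B\}
\]
is balanced.

{\rm (b)} Let $C_0=\{x:x_1+\dots+x_n\equiv0\pmod q\}$, and let $Y$ be a set of words at mutual distance $n$. If $Y\subset C_0$, then $C_0\setminus Y$ is balanced. If $Y\cap C_0=\emptyset$, then $C_0\cup Y$ is balanced.
\end{theorem}

\begin{proof}
(a) Work in $\Z[z]/(z^\mu-1)$ and put $J=1+z+\dots+z^{\mu-1}$. In the three cases the element $1+z+\dots+z^{q-1}$ equals $J+1$, $J$ and $J-z^q$, respectively. Hence each of its powers has the form $\lambda J+\varepsilon z^l$ with $\lambda\in\Z$ and $\varepsilon\in\{0,\pm1\}$. The coefficients of the $(n-j)$-th power count the ways to fill $n-j$ coordinates with a given sum modulo $\mu$. So a projection onto $j$ coordinates takes only the values $\lambda|B|$ and $\lambda|B|+\varepsilon$.

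(b) For $1\le|S|<n$ the projection $(C_0)_S$ is constant and $Y_S$ takes only the values $0$ and $1$. At level $n$ every code is balanced.
\end{proof}

For $q=2$ and $\mu=3$, part (a) gives the codes made of every third layer of the cube and their complements. These sets are known from the problem of meeting all two-dimensional faces \cite{JE}. The removal of a single word in part (b) is a special case of a theorem in \cite{CZ}.

\section{Codes with prescribed projections}

Put $a=a(q):=14(\log_2q)^2$. We call $M$ \emph{$k$-large} if
\[
V_q(n,k)^a\le\min(M,q^n-M).
\]
Since $V_q(n,k)\ge q^k$, this forces $k\le n/14$. A $k$-large number is also $j$-large for $j\le k$.

The next theorem turns an integer function, possibly with negative values, into a code with the same Fourier coefficients of low weight. For $g=0$ it asserts that designs without repeated words exist for all large indices, which was proved by Kuperberg, Lovett and Peled \cite{KLP}. The idea of first solving the problem over the integers is due to Graver and Jurkat \cite{GJ} and Wilson \cite{Wil}. It was applied to orthogonal arrays in \cite{RS}.

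\begin{theorem}\label{thm-real}
Let $k\ge1$ and let $M$ be $k$-large. Let $g$ be an integer function such that $m(g)\equiv M\pmod{q^k}$ and
\begin{equation}\label{dev}
|g_S(y)-m(g)q^{-k}|\le q^k\qquad\text{for all $|S|=k$ and $y\in\Z_q^S$.}
\end{equation}
Then there is a code $C$ with $|C|=M$ and $\widehat C(\xi)=\widehat g(\xi)$ for $1\le\wt(\xi)\le k$.
\end{theorem}

\begin{proof}
Write $f\approx f'$ if $\widehat f(\xi)=\widehat{f'}(\xi)$ for $1\le\wt(\xi)\le k$. Replacing $(g,M)$ by $(-g,q^n-M)$ and taking complements, we may assume that $M\le q^n/2$. Put $V=V_q(n,k)$, $r=\lceil\log_2(4V)\rceil$ and $R=q^r$. We have $V>n\ge14$, so $2^r\le V^2$ and $R^7\le V^{14\log_2q}$. Since $V^a\le M\le q^n$, it follows that
\[
R^7\le\min(M,2^n),\qquad R\ge4V\ge4q^k,\qquad q^k\mid R .
\]

\emph{Step 1. For every set $U$ of at most $R^6/8$ words there is a subgroup $D$ of order $R$ with $D\approx0$ and $D\cap U\subset\{0\}$.}
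Take the image of a uniformly random homomorphism $\Z_q^r\to\Z_q^n$. A fixed nontrivial character is trivial on the image with probability at most $2^{-r}$. A fixed nonzero element of $\Z_q^r$ is mapped to a uniform element of a subgroup of order at least $2^n$. So the probability that some nontrivial character of weight at most $k$ is trivial on the image, or that some nonzero element is mapped into $U\cup\{0\}$, is at most
\[
V2^{-r}+R(|U|+1)2^{-n}\le1/2 .
\]
This proves the claim. Fix one such subgroup $D_0$, for $U=\emptyset$. Every coset of a subgroup as in the claim is $\approx0$ and has mass $R$.

\emph{Step 2. There is an integer function $g_0\approx g$ with $m(g_0)\equiv M\pmod R$ and $\sum_x|g_0(x)|\le R^4/16$.}
Choose $M_0\in[0,R)$ with $M_0\equiv M\pmod R$. Then $u:=(M_0-m(g))/q^k$ is an integer. Write $x\ge z$ if $x$ agrees with $z$ on the support of $z$. For $\wt(z)\le k$ put
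\[
b(z):=\sum_{x\ge z}g(x)+u\,q^{k-\wt(z)} .
\]
By \eqref{dev}, $|b(z)|\le M_0+q^{2k}\le R^2$. Define $g_0$ to be $0$ on words of weight greater than $k$, and otherwise
\[
g_0(z):=\sum_{z'\ge z,\ \wt(z')\le k}(-1)^{\wt(z')-\wt(z)}b(z').
\]
Then $\sum|g_0|\le2^kVR^2\le R^4/16$. By M\"obius inversion, $\sum_{x\ge z}g_0(x)=b(z)$ for $\wt(z)\le k$. Thus $g_0$ and $g+uq^{k-n}$ have the same sum over each set $\{x:x\ge z\}$ with $\wt(z)\le k$. The indicators of these sets span all functions of at most $k$ coordinates. Hence $g_0\approx g$ and $m(g_0)=M_0$.

\emph{Step 3. Passing to a code.}
Write $g_0$ as a sum of at most $R^4/16$ terms $\pm\delta_x$. From each positive term $\delta_x$ subtract the indicator of $x+D_0$. The result is a function $-\sum_{i=1}^L\delta_{x_i}$ with $L\le R^5/16$. By Step 1 we can successively choose subgroups $D_1,\dots,D_L$ such that the sets
\[
P_i:=(x_i+D_i)\setminus\{x_i\}
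\]
are pairwise disjoint. Adding the indicators of the cosets $x_i+D_i$ turns our function into the indicator of $P:=\bigcup_iP_i$. Only cosets were added or subtracted, so $P\approx g$ and $|P|\equiv M\pmod R$. Also $|P|\le R^6/16<M$.

The cosets of $D_0$ that meet $P$ contain at most $R^7/16\le q^n/16$ words. So we can add $(M-|P|)/R$ further cosets of $D_0$, disjoint from $P$, to obtain $C$.
\end{proof}

By \eqref{Abeta} and \eqref{Fk}, the code in Theorem \ref{thm-real} satisfies $F_k(C)=F_k(g)$. A minimizer of the $p_k$-energy must therefore compete with integer functions, in particular with small sets of words and their negatives.

\begin{corollary}\label{cor-comp}
Let $M$ be $k$-large, and let $C$ minimize the $p_k$-energy among codes with $M$ words.

{\rm (a)} If some balanced integer function has mass congruent to $M$ modulo $q^k$, then $C$ is balanced at the levels $1,\dots,k$.

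{\rm (b)} $A_k(C)\le e^{k^2/n}c_k(q^k-1)$.

{\rm (c)} If $q=2$, $k=5$, $c_5\in\{7,9\}$ and $n\ge10^6$, then $A_5(C)<250$.
\end{corollary}

\begin{proof}
(a) The balanced function $g$ satisfies \eqref{dev} and attains \eqref{integrality} at all levels $j\le k$. Since $F_k(C)\le F_k(g)$ and all the weights in \eqref{Fk} are positive, so does $C$.

(b) Let $g=\pm(\delta_{x_1}+\dots+\delta_{x_c})$, where $c=c_k$ and the sign is chosen so that $m(g)\equiv M\pmod{q^k}$. Condition \eqref{dev} holds. If the $x_i$ are independent and uniform, the expectation of $A_j(g)$ is $c(q^j-1)$. So some choice has $F_k(g)\le c(1-q^{-k})$. On the other hand, \eqref{pikk} gives $F_k(C)\ge e^{-k^2/n}q^{-k}A_k(C)$.

(c) Take $g$ as in (b), but now choose the $x_i$ as follows. Independently in each coordinate, give the symbol $0$ to a uniformly random set of $(c+1)/2$ of them. Two of the words then agree in a given coordinate with probability $(c-1)/(2c)$. The expectation of $A_j(g)$ is
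\[
c\,2^j-c^2+c(c-1)(1-1/c)^j .
\]
This is at most $9\cdot2^j$. For $j=5$ and $c\in\{7,9\}$ it is less than $247$. Hence
\[
\pi_{5,5}A_5(C)\le247\,\pi_{5,5}+288(1-\pi_{5,5}),
\]
and $\pi_{5,5}\ge1-10/n$ gives the claim.
\end{proof}

\section{Universally optimal binary codes}

In this section $q=2$. We identify a word $\xi$ with its support $S$ and write $\widehat g(S)$. For every integer function $g$,
\begin{equation}\label{cong0}
\sum_{T\subset S}\widehat g(T)=2^{|S|}g_S(0)\equiv0\pmod{2^{|S|}},\qquad \widehat g(\emptyset)=m(g).
\end{equation}
Translating $g$ by $z$ multiplies $\widehat g(S)$ by $\prod_{i\in S}(-1)^{z_i}$ and does not change the numbers $A_j$.

\subsection{The models}

Let $\mathbf 0$ and $\mathbf 1$ be the two constant words, and let $L_r:=\{x:\wt(x)\equiv r\pmod3\}$. We call the functions
\[
0,\qquad\pm\delta_{\mathbf 0},\qquad\pm(\delta_{\mathbf 0}+\delta_{\mathbf 1}),\qquad\pm L_r\quad(r=0,1,2)
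\]
\emph{models}. They are balanced; for $L_r$ this is Theorem \ref{thm-mod}(a). For a model $g$ and $S\ne\emptyset$, the coefficient $\widehat g(S)$ depends only on $w=|S|$, and we denote it by $\varphi(w)$.

With $\omega=e^{2\pi i/3}$ we have
\[
\widehat{L_r}(S)=\frac13\sum_{l=0}^2\omega^{-lr}(1+\omega^l)^{n-w}(1-\omega^l)^w .
\]
So the six models $\pm L_r$ satisfy
\begin{equation}\label{phi}
\varphi(w)=\tfrac23\operatorname{Re}\bigl(\zeta(-i\sqrt3)^w\bigr),\qquad m(g)\equiv\tfrac23\operatorname{Re}\zeta\pmod{2^n},
\end{equation}
where $\zeta=\pm\omega^{-r}e^{i\pi n/3}$ runs through the sixth roots of unity. The models fall into five types.
\[
\begin{array}{c|c|l}
\text{type}&m(g)\bmod2^n&|\varphi(1)|,\ |\varphi(2)|,\ \dots\\ \hline
0&0&0,\ 0,\ 0,\ 0,\ 0,\ 0,\ \dots\\
1&\pm1&1,\ 1,\ 1,\ 1,\ 1,\ 1,\ \dots\\
2&\pm2&0,\ 2,\ 0,\ 2,\ 0,\ 2,\ \dots\\
1/3&\pm1/3&1,\ 1,\ 3,\ 3,\ 9,\ 9,\ \dots\\
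2/3&\pm2/3&0,\ 2,\ 0,\ 6,\ 0,\ 18,\ \dots
\end{array}
\]
For the types $1$ and $1/3$ every $\varphi(w)$ is odd. For the types $2$ and $2/3$ we have $\varphi(w)=0$ for odd $w$ and $\varphi(w)\equiv2\pmod4$ for even $w$.

The models are rigid in the following sense.

\begin{lemma}\label{lem-rigid}
Let $g$ be a model and $j<n$. Assume that $j\ge3$, or that $j=2$ and $g=0$. Let $C$ be a code with $M\equiv m(g)\pmod{2^j}$ words that is balanced at the levels $1,\dots,j$. Then, after a translation of $C$,
\[
\widehat C(S)=\varphi(|S|)\qquad\text{for }1\le|S|\le j .
\]
If moreover $M\not\equiv m(g)\pmod{2^{j+1}}$, then
\begin{equation}\label{jump}
\beta_{j+1}(C)\ge\bigl(2^j-|\varphi(j+1)|\bigr)^2 .
\end{equation}
\end{lemma}

\begin{proof}
For $|S|\le j$ both $C_S$ and $g_S$ are balanced, so \eqref{parseval} takes the same value for $C$ and for $g$. Induction on $|S|$ gives $\widehat C(S)=\pm\varphi(|S|)$ for $1\le|S|\le j$, and it remains to fix the signs. If $\widehat C(T)=\varphi(|T|)$ for all nonempty proper subsets $T$ of $S$, then \eqref{cong0} gives
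\begin{equation}\label{cong}
\widehat C(S)-\varphi(|S|)\equiv m(g)-M\pmod{2^{|S|}} .
\end{equation}
So a wrong sign on a minimal set $S$ with $|S|\le j$ forces $2^{|S|-1}$ to divide $\varphi(|S|)\ne0$.

For type $0$ there are no signs to fix. For the types $1$ and $1/3$ we translate $C$ so that the signs are right for $|S|=1$. They are then right for $2\le|S|\le j$, because $\varphi$ is odd.

For the types $2$ and $2/3$ write $\widehat C(\{i,l\})=\varepsilon_{il}\varphi(2)$ with $\varepsilon_{il}=\pm1$. Apply \eqref{cong0} to $C$ and to $g$ on a triple $\{i,l,p\}$ and subtract. This yields $\varepsilon_{il}+\varepsilon_{lp}+\varepsilon_{ip}\equiv3\pmod4$, that is, $\varepsilon_{il}\varepsilon_{lp}\varepsilon_{ip}=1$. Hence $\varepsilon_{il}=\sigma_i\sigma_l$ for some signs $\sigma_i$, and a translation makes all $\varepsilon_{il}=1$. The signs are then right for $3\le|S|\le j$, because no nonzero value of $\varphi$ is divisible by $4$.

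Finally, let $M\not\equiv m(g)\pmod{2^{j+1}}$. By \eqref{cong}, $\widehat C(S)\equiv\varphi(j+1)+2^j\pmod{2^{j+1}}$ for every $S$ of size $j+1$. Since $|\varphi(j+1)|\le2^j$, this implies \eqref{jump}.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm-binary}
Let $n\ge10^6$, $\tau\ge3$ and $V_2(n,\tau)^{100}\le\min(M,2^n-M)$.

{\rm (a)} Suppose that a code $C\subset\HH(n,2)$ with $M$ words is universally optimal, or merely that it minimizes the $p_k$-energy for every $k\le2\tau$. Then $M$ satisfies \eqref{nine}. Moreover, $C$ is balanced at the levels $1,\dots,\tau$, and a translate of $C$ has the same Fourier coefficients of weights $1,\dots,\tau$ as a model.

{\rm (b)} Conversely, if $M$ satisfies \eqref{nine}, then some code with $M$ words minimizes the energy simultaneously for all absolutely monotone polynomials of degree at most $\tau$. For these potentials \eqref{bound} is an equality.

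{\rm (c)} If $n$ is even, each of the nine classes \eqref{nine} contains the cardinality of a universally optimal code, with that cardinality between $2^n/4$ and $3\cdot2^n/4$.
\end{theorem}

\begin{proof}
Since $V_2(n,2\tau)\le V_2(n,\tau)^2$, the number $M$ is $2\tau$-large. Since $V_2(n,\tau)\ge2^\tau$, we also have $\tau\le n/100$.

For (b), apply Theorem \ref{thm-real} to a model whose mass is congruent to $M$ modulo $2^\tau$, and use \eqref{energy}, in which $h_j=0$ for $j>\tau$.

For (c), let $n$ be even. Theorem \ref{thm-mod}(b) gives balanced codes of sizes $2^{n-1}+c$ for $|c|\le2$, because a word and its complement have weights of the same parity. By \eqref{phi}, the codes $L_r$ have sizes $\equiv2/3$ and $\equiv-1/3$. Their complements, which are balanced as well, give the other two classes.

We turn to (a). Once \eqref{nine} is known, the remaining assertions follow from Corollary \ref{cor-comp}(a) and Lemma \ref{lem-rigid}. Suppose that \eqref{nine} fails. Let $j<\tau$ be the largest integer such that $M\equiv m(g)\pmod{2^j}$ for some model $g$, and fix such a $g$.

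Modulo $8$, the masses of the models cover every class except $4$. So either $j\ge3$, or $j=2$ and we may take $g=0$. Modulo $16$, they cover every class that is $\equiv\pm2\pmod8$, because $\mp2/3\equiv\pm10\pmod{16}$. So $j\ge4$ if $g$ has type $2$ or $2/3$.

By Corollary \ref{cor-comp}(a), $C$ is balanced at the levels $1,\dots,j$. Lemma \ref{lem-rigid} then gives $\beta_w(C)=\varphi(w)^2$ for $w\le j$, together with \eqref{jump}. We show that this makes $A_k(C)$ too large for some $k\le2\tau$.

\emph{The case $j\ge100$.} Here $|\varphi(j+1)|\le2^{j-1}$, so $\beta_{j+1}(C)\ge4^{j-1}$. Put $i=\lfloor(j+1)/4\rfloor\ge25$ and $k=j+1+i$. Then $5i\le k\le6i$ and $k\le2\tau\le n/50$, so $k^2/n\le0.12\,i$. By \eqref{Abeta} and Corollary \ref{cor-comp}(b),
\[
5^i\,4^{j-1}\le\binom ki\beta_{j+1}(C)\le A_k(C)\le e^{0.12i}\cdot\frac{4^k}2=8e^{0.12i}\,4^i\,4^{j-1}.
\]
Thus $(5/4)^i\le8e^{0.12i}$, which is false for $i\ge25$.

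\emph{The case $j<100$.} For $k\in\{j+1,j+2\}$ we have $e^{k^2/n}<1.02$, so Corollary \ref{cor-comp}(b) gives
\begin{equation}\label{upper}
A_k(C)\le1.02\,c_k(2^k-1).
\end{equation}
We consider the types in turn.

\emph{Type $0$.} Here $c_{j+2}=2^j$, and \eqref{jump} gives $A_{j+2}(C)\ge(j+2)4^j$. The ratio of this to $c_{j+2}(2^{j+2}-1)$ is $64/60$ for $j=2$ and at least $5/4$ for $j\ge3$. This contradicts \eqref{upper}.

\emph{Types $1$ and $2$ with $j\ge4$.} Here $c_{j+2}\le2^j+2$ and $A_{j+2}(C)\ge(j+2)(2^j-2)^2$. The ratio
\[
\frac{(j+2)(2^j-2)^2}{(2^j+2)\,2^{j+2}}
\]
increases with $j$ and equals $1176/1152>1.02$ for $j=4$. This contradicts \eqref{upper}.

\emph{Type $1$ with $j=3$.} Now $M\equiv\pm9\pmod{16}$, so $c_5\in\{7,9\}$. We have $\beta_1=\beta_2=\beta_3=1$ and $\beta_4\ge49$. Hence $A_5(C)\ge5+10+10+245=270$, which contradicts Corollary \ref{cor-comp}(c).

\emph{Types $1/3$ and $2/3$.} For $3\le l\le n$, the number $c_l(m(g))$ lies within $2/3$ of $2^l/3$. Put $c=c_j(M)=c_j(m(g))$. The two lifts of this class modulo $2^{j+1}$ have distances $c$ and $2^j-c$ from the multiples of $2^{j+1}$. Since $c_{j+1}(m(g))\ne c$, we get
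\[
c_{j+1}(m(g))=2^j-c,\qquad c_{j+1}(M)=c .
\]
As $g$ is balanced, $A_{j+1}(g)=4^j-c^2$. Put $x=c/2^j$ and $y=|\varphi(j+1)|/2^j$. The sums \eqref{Abeta} for $A_{j+1}(C)$ and $A_{j+1}(g)$ differ only in their last terms, so \eqref{jump} gives
\[
4^{-j}A_{j+1}(C)\ge1-x^2-y^2+(1-y)^2=2-x^2-2y .
\]
By \eqref{upper} it follows that
\begin{equation}\label{xy}
2-x^2-2y\le2.04\,x .
\end{equation}
In all cases $x\le3/8$. For $j\ge6$, formula \eqref{phi} gives $y\le\frac23\,3^{(j+1)/2}2^{-j}<1/2$. For $j\le5$ the table shows that $y\le1/2$ as well, except for type $1/3$ with $j=4$ and type $2/3$ with $j=5$. In both exceptions $(x,y)=(5/16,9/16)$. But \eqref{xy} is false when $x\le3/8$ and $y\le1/2$, and it is false at $(5/16,9/16)$. This last contradiction proves (a).
\end{proof}

\begin{corollary}\label{cor-binary}
There is a constant $\gamma>0$ such that, for all large $n$, at most $2^{(1-\gamma)n}$ of the $2^n$ cardinalities admit a universally optimal code in $\HH(n,2)$.
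\end{corollary}

\begin{proof}
Fix $\delta>0$ so small that $\tau=\lfloor\delta n\rfloor$ satisfies $V_2(n,\tau)^{100}\le2^{n/2}$. There are at most $2^{n/2+1}+1$ values of $M$ with $\min(M,2^n-M)<2^{n/2}$. By Theorem \ref{thm-binary}, at most $9\cdot2^{n-\tau}$ of the others can occur.
\end{proof}

\section{Asymptotics for arbitrary alphabets}

For larger $q$ there are many more balanced functions, and we do not classify them. Instead we use Lemma \ref{lem-convex} to exclude a fixed pattern from the digits of $M$.

\begin{theorem}\label{thm-q}
There is an absolute constant $n_0$ with the following property. If $n\ge n_0$ and $2\le q\le n^{1/12}$, then the proportion of those $M\in\{1,\dots,q^n\}$ for which $\HH(n,q)$ contains a universally optimal code with $M$ words is at most
\[
2\exp\left(-\frac{\sqrt n}{13\,q^6}\right).
\]
In particular, it tends to $0$ as $n\to\infty$, uniformly for $q\le n^{1/13}$.
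\end{theorem}

\begin{proof}
Let $k=\lfloor\sqrt n/2\rfloor$. Since $\log V_q(n,k)^{a}=O(\sqrt n\log^3n)$, the proportion of $M$ that are not $k$-large is at most $2^{-n/2}$ for large $n$.

Let $M=\sum_lM_lq^l$ be $k$-large, with digits $0\le M_l<q$, and let $C$ be universally optimal with $M$ words. We claim that there is no $j$ with $8q^2\le j\le k-2$ and
\begin{equation}\label{pattern}
M_j=\lfloor q/2\rfloor,\qquad M_{j-1}=\dots=M_{j-5}=0 .
\end{equation}

Suppose that \eqref{pattern} holds, and put $v_l=q^{-2l}A_l(C)$. For $l\le k$ we have $e^{l^2/n}<1.3$, so Corollary \ref{cor-comp}(b) gives $v_l\le1.3\,c_lq^{-l}$. In particular
\[
v_j\le1.3\,q^{-5}\le\frac{1.3}{32},\qquad v_{j+2}\le0.65 .
\]
The fractional part of $M/q^{j+1}$ lies in $[1/3,2/3]$, so \eqref{integrality} gives $v_{j+1}\ge2/9$. Lemma \ref{lem-convex} now yields
\[
1\le v_{j+2}\left(\frac{v_j}{v_{j+1}^2}+\frac{q^2}{(j+1)v_{j+1}}\right)
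\le0.65\left(\frac{1.3}{32}\cdot\frac{81}4+\frac18\cdot\frac92\right)<1 .
\]
This contradiction proves the claim.

For large $n$, the interval $[8q^2,k-2]$ contains at least $\sqrt n/13$ multiples of $6$. For a uniformly random $M$, the events \eqref{pattern} at these values of $j$ are independent, and each has probability $q^{-6}$. So all of them fail with probability at most $\exp(-\sqrt n/(13q^6))$. Adding $2^{-n/2}$ gives the stated bound.
\end{proof}

\begin{remark}
A code that is universally optimal in the sense of \cite{CZ} minimizes each $A_l$ separately, by \eqref{energy}. The factor $e^{l^2/n}$ in Corollary \ref{cor-comp}(b) can then be dropped, and the proof above works with $k=\lfloor\delta n\rfloor$ for a small $\delta=\delta(q)>0$. For that notion and each fixed $q$, the proportion is therefore exponentially small in $n$.
\end{remark}

\section{Examples}

Take the potential $h(t)=2/(n(1-t))$, the reciprocal of the distance. Then $\binom njh_j=1/(n-j)$, and \eqref{bound} becomes
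\[
\mathcal E(n,M;h)\ge\sum_{j=0}^{n-1}\frac1{n-j}\left(\frac{M^2+c_j(q^j-c_j)}{q^jM}-1\right).
\]
For $q=2$, $n=5$ and $M=10$ the right-hand side is $\frac95+1+\frac8{15}+\frac15+0=\frac{53}{15}$. It is attained by the code $L_1$ of words of weight $1$ or $4$. Each of these words has four others at distance $2$, four at distance $3$ and one at distance $5$. By Theorem \ref{thm-mod}, the bound is exact for $M=\lfloor2^n/3\rfloor$ and $M=\lceil2^n/3\rceil$ in every length $n\ge2$.

For large even $n$, the binary cardinalities $2^{n-1}$, $2^{n-1}\pm1$ and $2^{n-1}\pm2$ all admit universal optima. By Theorem \ref{thm-binary} with $\tau=4$, the cardinalities $2^{n-1}\pm3$ and $2^{n-1}\pm4$ admit none. The conflict is easy to see for $M=2^{n-1}+4$. The $p_2$-energy is minimized exactly by the designs of strength $2$, and their odd index forces $\beta_3\ge16$ and hence $A_4\ge64$. On the other hand, Theorem \ref{thm-real}, applied to a suitable set of four words, gives a code of the same size with $A_4\le60$.

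Two questions remain open.

\begin{problem}
Which cardinalities in the classes \eqref{nine} admit universal optima? In particular, for fixed $0<\rho<1$ and large $n$, is there a universally optimal binary code with $2^{\lfloor\rho n\rfloor}$ words?
\end{problem}

\begin{problem}
Is there, for each $q\ge3$, a finite list of residues that plays the role of \eqref{nine}?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AB} A. Ashikhmin and A. Barg, Binomial moments of the distance distribution: bounds and applications, \emph{IEEE Trans. Inform. Theory} 45 (1999), 438--452.

\bibitem{BDHSS} P. G. Boyvalenkov, P. D. Dragnev, D. P. Hardin, E. B. Saff and M. M. Stoyanova, Energy bounds for codes and designs in Hamming spaces, \emph{Des. Codes Cryptogr.} 82 (2017), 411--433.

\bibitem{CK} H. Cohn and A. Kumar, Universally optimal distribution of points on spheres, \emph{J. Amer. Math. Soc.} 20 (2007), 99--148.

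\bibitem{CZ} H. Cohn and Y. Zhao, Energy-minimizing error-correcting codes, \emph{IEEE Trans. Inform. Theory} 60 (2014), 7442--7450.

\bibitem{Fau} H. Faure, Discr\'epance de suites associ\'ees \`a un syst\`eme de num\'eration (en dimension $s$), \emph{Acta Arith.} 41 (1982), 337--351.

\bibitem{GJ} J. E. Graver and W. B. Jurkat, The module structure of integral designs, \emph{J. Combin. Theory Ser. A} 15 (1973), 75--90.

\bibitem{GX} U. Gr\"omping and H. Xu, Generalized resolution for orthogonal arrays, \emph{Ann. Statist.} 42 (2014), 918--939.

\bibitem{JE} K. A. Johnson and R. Entringer, Largest induced subgraphs of the $n$-cube that contain no 4-cycles, \emph{J. Combin. Theory Ser. B} 46 (1989), 346--355.

\bibitem{KLP} G. Kuperberg, S. Lovett and R. Peled, Probabilistic existence of regular combinatorial structures, \emph{Geom. Funct. Anal.} 27 (2017), 919--972.

\bibitem{Lev} V. I. Levenshtein, Universal bounds for codes and designs, in \emph{Handbook of Coding Theory}, Elsevier, Amsterdam, 1998, 499--648.

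\bibitem{PB} M. Pathegama and A. Barg, Universally optimal (wiretap) codes, arXiv:2608.09040.

\bibitem{RS} D. K. Ray-Chaudhuri and N. M. Singhi, On existence and number of orthogonal arrays, \emph{J. Combin. Theory Ser. A} 47 (1988), 28--36.

\bibitem{Wil} R. M. Wilson, The necessary conditions for $t$-designs are sufficient for something, \emph{Utilitas Math.} 4 (1973), 207--215.

\end{thebibliography}

\end{document}
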